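# Nielsen periodic point theory on all infra-solvmanifolds: a closed formula and a zeta function dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact infra-solvmanifold is essentially toral and essentially reducible to the GCD. For every self-map $f$ we give closed formulas for the Nielsen–Jiang numbers $NP_n(f)$ and $NF_n(f)$, decide when $NF_n(f)=N(f^n)$, and, in dimension at least 3, determine the homotopy minimal periods up to a finite set. We also show that either a power of the minimal zeta function is rational, or its logarithmic derivative has the unit circle as a natural boundary.

## 1. Introduction

### 1.1. Previous results

The number $NF_n(f)$ is a homotopy-invariant lower bound for $\#\mathrm{Fix}(f^n)$. Jezierski [Je] proved that on a compact PL manifold of dimension at least 3, for each $n$, some map homotopic to $f$ attains it.

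- Heath and Keppelmann [HK] proved that nilmanifolds and solvmanifolds are essentially toral and essentially reducible to the GCD. They gave formulas for $NP_n$ and $NF_n$ under weakly Jiang hypotheses, and fibrewise methods for solvmanifolds.
- Dugardein [Du] proved the two structural properties for infra-nilmanifolds. He showed that on these manifolds $NF_n(f)=N(f^n)$ for all $n$ exactly when $f$ is semi-hyperbolic or all $N(f^n)$ vanish. He deduced that Fel'shtyn's minimal zeta function [Fe],
$$NF_f(z)=\exp\sum_{n\ge1}NF_n(f)\,z^n/n,$$
is rational for semi-hyperbolic maps. For other maps he gave a case-by-case method, and suggested that a general formula for $NF_n(f)$ might not exist.
- On arbitrary infra-solvmanifolds, Dekimpe and Van den Bussche [DV] computed the ordinary Nielsen number. Tertooy [T] recently proved that $N_f(z)=\exp\sum N(f^n)z^n/n$ is rational there.
- Homotopy minimal periods were known up to a finite set on tori [JL], on nilmanifolds and NR-solvmanifolds [JM, JKM], and for hyperbolic maps of infra-nilmanifolds [DD]. There are partial results for infra-solvmanifolds of type (R) [FL, LZ].

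### 1.2. Notation

Let $M$ be a compact infra-solvmanifold of dimension $d\ge1$. Its fundamental group $\Gamma$ is torsion-free and virtually polycyclic. Let $f:M\to M$ be any map. Fix a lift $\tilde f$ to the universal cover, and define $\varphi\in\mathrm{End}(\Gamma)$ by $\tilde f\gamma=\varphi(\gamma)\tilde f$.

We use a monoid version of the mapping torus description of periodic classes [Ji]. Let
$$S=\{\gamma t^n:\gamma\in\Gamma,\ n\ge0\},\qquad t\gamma=\varphi(\gamma)t,\qquad S_n=\Gamma t^n.$$
The element $\gamma t^n$ has *level* $n$ and stands for the lift $\gamma\tilde f^n$. For $n\geq1$, the fixed point classes of $f^n$ are the $\Gamma$-conjugacy classes $[x]$ in $S_n$. We call $x$ *essential* if $[x]$ has nonzero index.

The class $[x]$ *boosts* to $[x^m]$, and $[x^m]$ *reduces* to $[x]$. The *depth* of a class is the least level to which it reduces. A class is *irreducible* if its depth equals its level. Put $\varphi(\gamma t^n)=\varphi(\gamma)t^n$. The *length* of $[x]$ is the size of its orbit under $[x]\mapsto[\varphi(x)]$.

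The map $f$ is *essentially reducible* if essential classes reduce only to essential classes. Such a map is:

- *essentially reducible to the GCD* if an essential class that reduces to levels $k$ and $l$ also reduces to level $\gcd(k,l)$;
- *essentially toral* if every essential class has length equal to its depth and reduces to at most one class of each level.

The number $NP_n(f)$ is $n$ times the number of orbits of irreducible essential classes of level $n$. It is a lower bound for the number of points of least period $n$. For essentially reducible maps,
$$NF_n(f)=\sum_{k\mid n}NP_k(f)\tag{1}$$
by [JM, 5.1.22].

By [DV, §4.2], $\Gamma$ has a fully invariant subgroup $\Lambda$ of finite index $h$ that is the fundamental group of an NR-solvmanifold. Put $\Lambda_0=\Lambda$. Let $\Lambda_1$ be the isolator of $[\Lambda,\Lambda]$ in $\Lambda$; it is nilpotent. Let $\Lambda_1\supset\Lambda_2\supset\cdots$ be the isolators of the terms of its lower central series. These subgroups are fully invariant and the factors are free abelian. Put
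$$V=\bigoplus_{i\ge0}(\Lambda_i/\Lambda_{i+1})\otimes\mathbb Q\cong\mathbb Q^d.$$
The NR condition says that no element of $\Lambda$ acts on $V$ with a root of unity other than 1 as an eigenvalue.

For $x=\alpha t^n$ put $\psi_x(\gamma)=\alpha\varphi^n(\gamma)\alpha^{-1}$, so that $x\gamma=\psi_x(\gamma)x$. Let $\rho(x)$ be the integer matrix induced by $\psi_x$ on $V$. Then $\rho$ is multiplicative. Fix representatives $\gamma_1,\dots,\gamma_h$ of $\Gamma/\Lambda$ and set
$$D=\rho(t),\qquad \Delta(x)=|\det(I-\rho(x))|,\qquad T_k=\{\gamma_1t^k,\dots,\gamma_ht^k\}.$$

Let $Q$ be the least common multiple of the orders of the roots of unity of degree at most $d$ over $\mathbb Q$. It is even. Put
$$b=Q\cdot h\cdot h!\cdot d!.$$
Neither $Q$ nor $b$ depends on $f$.

### 1.3. Results

**Theorem A.** *Every self-map of a compact infra-solvmanifold is essentially reducible to the GCD and essentially toral.*

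**Theorem B.** *Let $\mu$ be the Möbius function and put*
$$w_m(x)=\sum_{e\mid m,\ \Delta(x^e)\ne0}\mu(e).$$
*For every $f$ and every $n\geq1$,*
$$NP_n(f)=\frac1h\sum_{km=n}\mu(m)\sum_{\substack{x\in T_k\\ \Delta(x^m)\neq0}}\Delta(x),\qquad NF_n(f)=\frac1h\sum_{km=n}\ \sum_{x\in T_k}w_m(x)\,\Delta(x).$$
*In particular, suppose $M$ is an infra-nilmanifold with holonomy group $F$, and $D_*$ is the differential of the linear part of an affine homotopy lift of $f$. Then*
$$NF_n(f)=\frac1{|F|}\sum_{\substack{k,e\geq1\\ ke\mid n}}\mu(e)\sum_{\substack{A\in F\\ \det(I-(A_*D_*^k)^e)\ne0}}|\det(I-A_*D_*^k)|.\tag{2}$$

**Theorem C.** *For a given $n$, we have $NF_n(f)=N(f^n)$ if and only if there are no $k\mid n$ and $x\in T_k$ with $\Delta(x)\ne0=\Delta(x^{n/k})$. Moreover, the following are equivalent:*

1. *$NF_n(f)=N(f^n)$ for all $n$;*
2. *$NF_n(f)=N(f^n)$ for one positive multiple $n$ of $Qb$;*
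3. *no eigenvalue of $D$ is a root of unity, or $N(f^n)=0$ for all $n$.*

Let $\mathrm{HPer}(f)$ be the set of $n$ such that every map homotopic to $f$ has a point of least period $n$. Put $\mathcal T=\{n:N(f^n)\ne0\}$.

**Theorem D.** *Whether $n\in\mathcal T$ depends only on $\gcd(n,b)$.*

1. *If $N(f^n)$ is bounded, then $NP_n(f)=0$ for $n>2^d$.*
2. *Otherwise, $NP_n(f)\sim N(f^n)\sim NF_n(f)$ as $n\to\infty$ in $\mathcal T$.*

*If $d\ge3$, then $\mathrm{HPer}(f)\subset\{1,\dots,2^d\}$ in the first case, and $\mathrm{HPer}(f)$ is a cofinite subset of $\mathcal T$ in the second.*

Call $f$ *mixed* if $N(f^n)$ is unbounded and some eigenvalue of $D$ is a root of unity. Put
$$G(z)=\sum_{n\ge1}NF_n(f)z^n=z\,NF_f'(z)/NF_f(z).$$

**Theorem E.** *The series $G$ extends meromorphically to $|z|<1$. Either a positive integer power of $NF_f(z)$ is rational, or $G$ has no meromorphic continuation across any point of $|z|=1$.*

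*If $f$ is not mixed, then $NF_f(z)$ is rational. If $f$ is mixed, the natural boundary occurs under either of the following conditions:*

- *(i) for some $r\geq1$, we have $N(f^{rn})=0$ for all $n$;*
- *(ii) for some essential $x\in S_k$, no product of a subfamily of the eigenvalues of $\rho(x)$ has modulus $\theta^{kq}$ with $q\in\mathbb Q\cap(0,1)$, where $\theta=\limsup N(f^n)^{1/n}$.*

*In particular, on tori, nilmanifolds and NR-solvmanifolds, $NF_f(z)$ is rational if and only if $f$ is not mixed.*

The last equivalence fails on infra-nilmanifolds. Section 7 gives a mixed map of a flat 8-manifold with $NF_f(z)=(1-9z)^{-4}$.

Theorems A and C extend the main theorems of [Du] to all infra-solvmanifolds. Theorem C also reduces the question to a single level that is independent of the map. To my knowledge, Theorems B and D are new already for infra-nilmanifolds, and the natural boundary in Theorem E is new already for tori.

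## 2. Counting essential classes

We use the following known result. Let $g$ be a self-map of the NR-solvmanifold with group $\Lambda$, and let $B$ be the matrix it induces on $V$. Then $N(g)=|\det(I-B)|$ by [KM, Theorem 3.1]. If this number is nonzero, it equals the Reidemeister number, so every class of $g$ is essential. Both statements are recorded in [T, Proposition 2.7].

The next lemma localizes the averaging argument of [KLL, DV], as [Du] does for infra-nilmanifolds.

**Lemma 1.** *Let $x\in S_n$ with $n\ge1$.*

- *(a) $\Delta(\lambda x)=\Delta(x)$ for all $\lambda\in\Lambda$.*
- *(b) $x$ is essential if and only if $\Delta(x)\ne0$.*
- *(c) If $x$ is essential, its centralizer $C_\Gamma(x)$ is trivial.*
- *(d) Let $Y\subset S_n$ be invariant under conjugation by $\Gamma$ and left multiplication by $\Lambda$. Then $Y$ contains exactly $\frac1h\sum_{y\in T_n\cap Y}\Delta(y)$ essential classes.*

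*Proof.* The lift $x$ descends to a map $g_x$ of the cover of $M$ with group $\Lambda$. This map depends only on $\Lambda x$, and $N(g_x)=\Delta(x)$. This proves (a). The fixed point classes of $g_x$ are the $\Lambda$-conjugacy classes in $\Lambda x$.

Homotope $f^n$ to a map with isolated fixed points, and lift the homotopy. Each point of the class of $x$ in $M$ has $[C_\Gamma(x):C_\Lambda(x)]$ preimages in the class of $x$ in the cover, all with the same local index as that point. So one class is essential exactly when the other is. The quoted result now gives (b).

Suppose $1\ne\gamma\in C_\Gamma(x)$. Then $\gamma^h$ is a nontrivial element of $\Lambda$ fixed by $\psi_x$. It lies in some $\Lambda_i\setminus\Lambda_{i+1}$, so $\rho(x)$ has eigenvalue 1. This proves (c).

Each coset $\Lambda y$ contains exactly $\Delta(y)$ essential $\Lambda$-classes. By (c), each essential $\Gamma$-class splits into exactly $h$ such classes. This proves (d). ∎

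Since $\Lambda$ is fully invariant, $(\lambda x)(\lambda'y)\in\Lambda xy$ for $\lambda,\lambda'\in\Lambda$. In particular, $\Delta(x^e)$ and $w_m(x)$ depend only on the coset $\Lambda x$.

## 3. Proofs of Theorems A and B

**Lemma 2.** *Let $x\in S_n$ be essential, and let $\ell$ be the length of $[x]$. Then the centralizer of $x$ in $S$ is $\{y^j:j\ge0\}$ for some $y\in S_\ell$.*

*Proof.* Since $t^kx=\varphi^k(x)t^k$, the element $\beta t^k$ commutes with $x$ exactly when
$$\beta\,\varphi^k(x)\,\beta^{-1}=x.$$
A solution $\beta\in\Gamma$ exists if and only if $[\varphi^k(x)]=[x]$, that is, if and only if $\ell\mid k$. If $\beta$ and $\beta'$ are solutions, then $\beta'\beta^{-1}\in C_\Gamma(x)=1$.

So the centralizer has exactly one element of each level divisible by $\ell$, and no other elements. If $y$ is the element of level $\ell$, then $y^j$ is the element of level $j\ell$. ∎

*Proof of Theorem A.* If $\rho(u)$ has eigenvalue 1, so does $\rho(u)^m$. Hence $f$ is essentially reducible by Lemma 1(b).

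Take $x,\ell,y$ as in Lemma 2. Since $x$ commutes with itself, $x=y^{n/\ell}$. Suppose $[x]$ reduces to a class $[u]$ of level $k$. After conjugating $u$, we have $u^{n/k}=x$. Then $u$ commutes with $x$, so $\ell\mid k$ and $u=y^{k/\ell}$.

Thus $[x]$ reduces to a level $k\mid n$ exactly when $\ell\mid k$, and then to a unique class. In particular, its depth is $\ell$. Both assertions follow. ∎

Consequently, $NP_n(f)$ is the number of irreducible essential classes of level $n$.

*Proof of Theorem B.* Let $km=n$ and $Y=\{u\in S_k:\Delta(u^m)\ne0\}$. By the preceding proof, boosting is a bijection from the classes in $Y$ onto the essential classes of level $n$ whose depth divides $k$. Every class in $Y$ is essential. By Lemma 1(d), their number is
$$E(k,m)=\frac1h\sum_{x\in T_k,\ \Delta(x^m)\ne0}\Delta(x).$$
Möbius inversion over the divisors of the fixed integer $n$ gives
$$NP_n(f)=\sum_{km=n}\mu(m)E(k,m).$$
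By (1), $NF_n(f)=\sum_{ke\mid n}\mu(e)E(k,e)$. Collecting the terms with the same $k$ gives the second formula.

Now let $M$ be an infra-nilmanifold modelled on a nilpotent Lie group $\mathcal N$. We may choose $\Lambda\subset\Gamma\cap\mathcal N$ by [T, Proposition 2.5]. Let $x=\gamma t^k$, where $\gamma$ has holonomy $A$. Then $\psi_x|_\Lambda$ extends to an endomorphism of $\mathcal N$ with differential $\mathrm{Ad}(g)A_*D_*^k$ for some $g\in\mathcal N$. Since $\mathrm{Ad}(g)$ is trivial on the lower central quotients, $\rho(x)$ and $A_*D_*^k$ have the same characteristic polynomial. Each $A\in F$ occurs $h/|F|$ times in $T_k$, and (2) follows. ∎

## 4. Uniform periodicity

To use Theorem B we must control how $\Delta((\gamma t^k)^e)$ varies with $k$. The difficulty is that $\rho(\Gamma)$ may be infinite and need not commute with any power of $D$. We therefore construct a central substitute for $D^b$.

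**Lemma 3.** *There are a rational vector space $W$ of dimension at most $d$, a monoid homomorphism $\pi:S\to GL(W)$, and an element $s\in\Lambda t^b$ with the following properties.*

- *(a) For $x$ of positive level, the eigenvalues of $\pi(x)$ are the nonzero eigenvalues of $\rho(x)$, with multiplicity.*
- *(b) $Z:=\pi(s)$ equals $Z_0^Q$ for some $Z_0\in GL(W)$ that commutes with $\pi(S)$.*
- *(c) If $x$ is essential, every element of $\pi(\Gamma)$ that commutes with $\pi(x)$ has finite order.*

*Proof.* (a) We have $D^d\rho(\gamma)=\rho(\varphi^d(\gamma))D^d$, so $V_0=\ker D^d$ is invariant under $S$. If $x$ has level $k\ge1$, then $\rho(x)^d\in\rho(\Gamma)D^{kd}$ vanishes on $V_0$. On $V'=V/V_0$, every element of $S$ acts invertibly.

The group $\Lambda_1$ acts trivially on $V$. Hence the image of $\Lambda$ spans a commutative subalgebra $\mathcal A\subset\mathrm{End}(V')$. Conjugation by any element of $S$ maps $\mathcal A$ into itself, hence onto itself by dimension. It therefore preserves the nilradical $J$ of $\mathcal A$. Let $\pi$ be the induced action on
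$$W=\bigoplus_{i\ge0}J^iV'/J^{i+1}V'.$$
Then (a) holds.

(b) Put $H=\pi(\Gamma)$, $K=\pi(\Lambda)$ and $P=\pi(t)$. The group $K$ is abelian and normal in $H$, with index dividing $h$. Also $PHP^{-1}\subset H$ and $PKP^{-1}\subset K$.

The span of $K$ is a quotient of $\mathcal A/J$. It is thus a product of number fields acting faithfully on $W$. Its dimension is at most $d$, and its automorphism group embeds in the symmetric group on $d$ letters. Hence $P^{d!}$ centralizes $K$, and so $PKP^{-1}=K$.

Conjugation by $P$ is then injective on the finite group $H/K$, hence bijective. So $P$ normalizes $H$. With $b_0=h!\,d!$, conjugation by $P^{b_0}$ is trivial on both $K$ and $H/K$.

Consider the conjugacy class of $P^{b_0}$ in the group $H\langle P\rangle$. Its size $c$ divides $h$, because $K$ and $P$ centralize $P^{b_0}$. It lies in the coset $KP^{b_0}$, whose elements commute with each other. The product of the elements of this class is therefore central and lies in $KP^{cb_0}$. Let $Z_0$ be the $(h/c)$-th power of this product. Then $Z_0^Q\in KP^b=\pi(\Lambda t^b)$, which gives $s$.

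(c) The space $K\otimes\mathbb Q$ is a quotient of $(\Lambda_0/\Lambda_1)\otimes\mathbb Q$, and conjugation by $\pi(x)$ on it is induced by $\rho(x)$. Since $x$ is essential, this action has no eigenvalue 1. If $g\in H$ commutes with $\pi(x)$, then $g^h\in K$ is fixed by the action. So $g^h$ vanishes in $K\otimes\mathbb Q$, which means that it has finite order. ∎

Let $\nu_i$ be the eigenvalues of $Z$, with multiplicity, and define
$$\theta=\prod_i\max(1,|\nu_i|)^{1/b}.$$
By Lemma 3(b), the only root of unity that can occur among the $\nu_i$ is 1.

**Proposition 4.** *Let $x\in S_k$ with $k\ge1$, and put $x_j=xt^{bj}$ for $j\ge0$.*

- *(a) For each $e\ge1$, whether $x_j^e$ is essential does not depend on $j$.*

*If $x$ is essential, then in addition:*

- *(b) There are a sign $\varepsilon$ and an ordering $\xi_i$ of the eigenvalues of $\pi(x)$ such that $|\xi_i|=|\nu_i|^{k/b}$ and $\Delta(x_j)=\varepsilon\prod_i(1-\xi_i\nu_i^j)$ for all $j$.*
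- *(c) $\rho(x)$ has a root of unity as an eigenvalue if and only if $D$ does.*
- *(d) $c\,k^{-C}\theta^k\le\Delta(x)\le2^d\theta^k$, where $c,C>0$ do not depend on $x$ or $k$.*

*Proof.* Triangularize the commuting matrices $\pi(x)$ and $Z$ simultaneously, with diagonal entries $\xi_i$ and $\nu_i$. Since $xs^j\in\Lambda x_j$,
$$\Delta(x_j^e)=\prod_i|1-(\xi_i\nu_i^j)^e|.\tag{3}$$

(a) If no $x_j$ is essential, then no $x_j^e$ is essential. Otherwise some $y=xs^{j_0}$ is essential. The element $\pi(x)^bZ^{-k}$ lies in $\pi(\Gamma)$ and commutes with $\pi(y)$. By Lemma 3(c) it has finite order, so its eigenvalues $\xi_i^b\nu_i^{-k}$ are $Q$-th roots of unity. Therefore
$$(\xi_i\nu_i^j)^{bQ}=\nu_i^{Q(k+bj)}\qquad(j\ge0).\tag{4}$$
So $\xi_i\nu_i^j$ is a root of unity exactly when $\nu_i=1$. In that case it does not depend on $j$. Now (3) gives (a).

(b) By (4), $|\xi_i\nu_i^j|=|\nu_i|^{(k+bj)/b}$. By (3), it remains to show that the sign of $\det(I-B_j)$ is constant, where $B_j=\pi(x)Z^j$.

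Let $U\subset W\otimes\mathbb R$ be the spectral subspace of $Z$ for the eigenvalues of modulus greater than 1. It is invariant under $\pi(x)$ and $Z_0$. On the quotient by $U$, the eigenvalues of $B_j$ have modulus at most 1 and differ from 1, so $\det(I-B_j)$ is positive there. On $U$ they have modulus greater than 1, so $\det(I-B_j^{-1})$ is positive there. The required sign is thus the sign of
$$\det(-B_j|_U)=\det(-\pi(x)|_U)\,\det(Z_0|_U)^{Qj}.$$
This is constant because $Q$ is even.

(c) By (4), some $\xi_i$ is a root of unity exactly when $Z$ has eigenvalue 1, that is, when $\Delta(s)=0$. By Lemma 1(a), $\Delta(s)=|\det(I-D^b)|$. Since $Q\mid b$, this vanishes exactly when $D$ has a root of unity as an eigenvalue.

(d) We have $\prod_i\max(1,|\xi_i|)=\theta^k$, which gives the upper bound. For the lower bound, consider each factor $|1-\xi_i|$.

- If $|\nu_i|\ne1$, it is at least a positive constant times $\max(1,|\xi_i|)$.
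- If $\nu_i=1$, then $\xi_i$ is a $Q$-th root of unity other than 1, so the factor is bounded below.
- If $|\nu_i|=1$ and $\nu_i\ne1$, then (4) gives $|1-\xi_i|\ge|1-\nu_i^{Qk}|/(bQ)$.

In the last case we apply Baker's theorem [Ba, Theorem 3.1]. It implies that for an algebraic number $\nu$ of modulus 1 that is not a root of unity, there are $c',C'>0$ with $|1-\nu^n|\ge c'n^{-C'}$ for all $n\geq1$. ∎

By Lemma 1(d), $N(f^n)$ is the average of $\Delta$ over $T_n$. After changing $c$, we obtain
$$c\,n^{-C}\theta^n\le N(f^n)\le2^d\theta^n\qquad(n\in\mathcal T).\tag{5}$$
By Proposition 4(a), $\mathcal T$ is a union of residue classes modulo $b$. If it is nonempty, then $\theta=\limsup N(f^n)^{1/n}$, in agreement with the notation of Theorem E.

## 5. Proofs of Theorems D and C

*Proof of Theorem D.* Let $x\in S_k$ be essential, and suppose $\gcd(k',b)=\gcd(k,b)$. Choose $e\geq1$ coprime to $b$ with $ke\equiv k'\pmod b$. Any eigenvalue $\xi$ of $\rho(x)$ with $\xi^e=1$ also satisfies $\xi^Q=1$, so it would equal 1. Hence $x^e=\gamma t^{ke}$ is essential. By Proposition 4(a), so is $\gamma t^{k'}$. This proves the first assertion.

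Suppose $N(f^n)$ is bounded. By (5), either $\mathcal T$ is empty or $\theta=1$. In both cases $NP_n(f)\le N(f^n)\le2^d$. Since $n$ divides $NP_n(f)$, assertion 1 follows.

Suppose $N(f^n)$ is unbounded, so $\theta>1$. Put $\sigma_n=\sum_{k\le n/2}N(f^k)=O(\theta^{n/2})$. Essential reducibility and (1) give
$$N(f^n)-\sigma_n\le NP_n(f)\le NF_n(f)\le N(f^n)+\sigma_n.$$
Together with (5), this proves assertion 2.

If $NP_n(f)>0$, then $n\in\mathrm{HPer}(f)$. If $d\ge3$, then [Je] gives $g\simeq f$ with $\#\mathrm{Fix}(g^n)=\sum_{k\mid n}NP_k(f)$. For each $k\mid n$, the map $g$ has at least $NP_k(f)$ points of least period $k$. So it has exactly $NP_n(f)$ points of least period $n$. Thus $\mathrm{HPer}(f)=\{n:NP_n(f)>0\}\subset\mathcal T$, and the last assertion follows. ∎

*Proof of Theorem C.* We begin with the counting argument of [Du]. By (1), $NF_n(f)$ counts the irreducible essential classes of levels dividing $n$. By the proof of Theorem A, those whose boost to level $n$ is essential correspond bijectively to the essential classes of level $n$. Hence $NF_n(f)\geq N(f^n)$, with strict inequality exactly when some irreducible essential class boosts inessentially to level $n$.

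The word "irreducible" can be dropped, since every essential class reduces to an irreducible essential one. Lemma 1 now gives the first assertion.

The implication $1\Rightarrow2$ is trivial.

For $3\Rightarrow1$, there is nothing to prove if no class is essential. If $D$ has no root of unity as an eigenvalue, Proposition 4(c) shows that all powers of an essential element are essential. The first assertion then applies.

For $2\Rightarrow3$, suppose that 3 fails. By Theorem D there is an essential $x\in S_k$ with $k\mid b$. By Proposition 4(c), $x^Q$ is inessential. If $Qb\mid n$, then $Q\mid n/k$, so $x^{n/k}$ is inessential. Hence $NF_n(f)>N(f^n)$. ∎

## 6. Proof of Theorem E

We use two known theorems.

- **Pólya–Carlson** [Ca]. A power series with integer coefficients that converges in $|z|<1$ is rational or has the unit circle as a natural boundary. For its use with dynamical zeta functions, see [BMW].
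- **Minton** [Mi], in the form given in [BHS]. Suppose $\sum a_nz^n\in\mathbb Z[[z]]$ is rational and $a_{mp^j}\equiv a_{mp^{j-1}}\pmod{p^j}$ for all primes $p$ and all $m,j\ge1$. Then the series is a $\mathbb Q$-linear combination of functions $zu'(z)/u(z)$ with $u\in\mathbb Z[z]$.

**Step 1: continuation.** By Theorem B,
$$G(z)=\sum_{m\ge1}R_m(z^m),\qquad R_m(z)=\frac1h\sum_{k\ge1}\sum_{x\in T_k}w_m(x)\Delta(x)z^k.\tag{6}$$

The weight $w_m$ depends only on the set of primes dividing $m$. Suppose one of these primes, $p$, does not divide $Q$. Then $\Delta(x^e)=0$ if and only if $\Delta(x^{pe})=0$. The terms of $w_m$ cancel in pairs, so $w_m=0$. Hence there are only finitely many distinct series $R_m$.

We have $T_{k+bj}=T_kt^{bj}$. By Proposition 4(a) and (b), each $R_m$ is a linear combination of the functions
$$\frac{z^k}{1-\nu_Iz^b},\qquad 1\le k\le b,\quad \nu_I=\prod_{i\in I}\nu_i,$$
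where $I$ runs over the subsets of the index set. So each $R_m$ is rational and vanishes at 0. On a compact subset of the unit disc, $R_m(z^m)=O(|z|^m)$ uniformly for large $m$. Thus (6) defines a meromorphic function in the disc, and its poles are algebraic numbers.

**Step 2: infinitely many poles.** Let $\mathcal L$ be the finite set of positive numbers of the form $b^{-1}\log|\nu_I|$. For $u>0$ put
$$\mathcal M(u)=\{m\ge1:mu\in\mathcal L\}.$$
Only the terms of (6) with $m\in\mathcal M(u)$ can have poles on the circle $|z|=e^{-u}$. Suppose $\mathcal M(u)$ is nonempty, and let $g(u)$ be its greatest common divisor. The sum of these terms is a function of $z^{g(u)}$. So the set of poles of $G$ on this circle is invariant under rotation by $2\pi/g(u)$.

Let $q_0$ be a common denominator of the finitely many rational numbers that are ratios of two elements of $\mathcal L$. For $m,m'\in\mathcal M(u)$ we have $m\mid q_0m'$. Hence $m\mid q_0g(u)$, and
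$$g(u)\ge\frac{m}{q_0}\ge\frac{\min\mathcal L}{q_0u}.$$

If $G$ has infinitely many poles in the disc, they lie on circles with $u\to0$, and so $g(u)\to\infty$. Every point of the unit circle is then a limit of poles, and the circle is a natural boundary.

**Step 3: finitely many poles.** If $G$ has finitely many poles in the disc, then $vG$ is holomorphic there for some nonzero $v\in\mathbb Z[z]$. By Pólya–Carlson, $G$ is rational or has the unit circle as a natural boundary.

Suppose $G$ is rational. By (1), $NF_{mp^j}(f)-NF_{mp^{j-1}}(f)$ is a sum of numbers $NP_k(f)$ with $p^j\mid k$. It is therefore divisible by $p^j$. Minton's theorem gives $G=\sum c_i\,zu_i'/u_i$ with $c_i\in\mathbb Q$. Since $G(0)=0$, we may remove the powers of $z$ from the $u_i$. Then
$$NF_f(z)=\prod_i\bigl(u_i(z)/u_i(0)\bigr)^{c_i},$$
and a positive integer power of this is rational. This proves the dichotomy.

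**Step 4: maps that are not mixed.** If $N(f^n)$ is bounded, then (1) and Theorem D give the rational function
$$NF_f(z)=\prod_{n\le2^d}(1-z^n)^{-NP_n(f)/n}.$$
If no eigenvalue of $D$ is a root of unity, then $NF_f=N_f$ by Theorem C. This is rational by [T].

From now on $f$ is mixed, so $\theta>1$. By the dichotomy, it suffices to show that $G$ is not rational under (i) or (ii).

**Step 5: condition (i).** Replacing $r$ by a multiple, assume $b\mid r$. By Theorem D, choose $k_0\in\mathcal T$ dividing $b$. Fix $j\ge1$, and let $n=r^ja$ run over the progression given by $a\equiv1\pmod r$.

We have $k_0a\mid n$ and $k_0a\in\mathcal T$. By (1) and (5),
$$NF_n(f)\ge NF_{k_0a}(f)\ge N(f^{k_0a})\ge c\,(k_0a)^{-C}\theta^{k_0a}.$$

On the other hand, let $k\mid n$ with $NP_k(f)\ne0$. Then $r\nmid k$, so some prime $p$ divides $r$ to a higher power than it divides $k$. It follows that $p^j\mid n/k$, so $k\le n/2^j$. By (1) and (5),
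$$NF_n(f)\le2^dn\,\theta^{n/2^j}.$$

Thus $\limsup NF_n(f)^{1/n}$ along this progression lies in $(1,\theta^{1/2^j}]$. As $j$ varies, these growth rates take infinitely many values.

The subseries of $G$ along a residue class is a linear combination of functions $G(\zeta z)$, with $\zeta$ a root of unity. If $G$ were rational, the radius of convergence of each such subseries would be infinite or the modulus of a pole of $G$. Only finitely many growth rates could then occur, a contradiction.

On an NR-solvmanifold we take $\Lambda=\Gamma$, so $N(f^n)=|\det(I-D^n)|$. Every mixed map then satisfies (i) with $r=Q$. This proves the last assertion of the theorem.

**Step 6: condition (ii).** Let $x$ be essential. By Proposition 4(c), $x^Q$ is inessential. So there are a power $y$ of $x$ and a prime $p$ such that $y$ is essential and $y^p$ is not.

The weight $w_p$ takes only the values 0 and 1, and $w_p(yt^{bj})=1$ for all $j$. By Proposition 4(d), $R_p$ has radius of convergence $1/\theta$. It therefore has a pole of that modulus.

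The largest element of $\mathcal L$ is $\log\theta$. By (ii) and Proposition 4(b), no other element of $\mathcal L$ is a rational multiple of $\log\theta$. So for $u=p^{-j}\log\theta$ with $j\geq1$, we have $\mathcal M(u)=\{p^j\}$. The term $R_{p^j}(z^{p^j})=R_p(z^{p^j})$ has a pole on $|z|=e^{-u}$, and no other term can cancel it. Hence $G$ has infinitely many poles. ∎

## 7. A mixed map with rational minimal zeta function

For $\omega\in(\mathbb Z/2)^5$ put $\varepsilon_i=(-1)^{\omega_i}$. Define $g_\omega(p)=A_\omega p+\tau_\omega$ on $\mathbb R^8/\mathbb Z^8$ by
$$A_\omega=\mathrm{diag}(\varepsilon_1,\ \varepsilon_2,\ \varepsilon_3,\ \varepsilon_3,\ \varepsilon_4,\ \varepsilon_1\varepsilon_4,\ \varepsilon_5,\ \varepsilon_1\varepsilon_5),$$
$$\tau_\omega=\tfrac12(\omega_2,\ \omega_3,\ \omega_4,\ \omega_5,\ \omega_1,\ \omega_1,\ \omega_1,\ \omega_1).$$
Sign changes fix the points of order 2, so this is a group action.

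The action is free, because every $g_\omega$ with $\omega\neq0$ acts on some coordinate as translation by $\frac12$. If $\omega_1=1$, this is coordinate 5 or 6. If the first nonzero entry of $\omega$ is $\omega_i$ with $i\ge2$, it is coordinate $i-1$. The quotient $M$ is a flat manifold with holonomy group $(\mathbb Z/2)^5$.

Let
$$L=(3)\oplus(3)\oplus\begin{pmatrix}0&-1\\1&2\end{pmatrix}\oplus\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix}.$$
The third block is unipotent and interchanges its two coordinates modulo 2. Hence $Lg_\omega=g_{\omega'}L$ on the torus, where $\omega'$ is $\omega$ with $\omega_4$ and $\omega_5$ interchanged. So $L$ induces a map $f$ of $M$.

Computing block by block,
$$|\det(I-A_\omega L^n)|=(3^n-\varepsilon_1)(3^n-\varepsilon_2)(1-\varepsilon_3)^2\,\kappa_n(\omega).$$
For odd $n$, the last factor is $\kappa_n(\omega)=(1-\varepsilon_4\varepsilon_5)^2$. For even $n$, it is 16 if $(\varepsilon_1,\varepsilon_4,\varepsilon_5)=(1,-1,-1)$, and 0 otherwise. Averaging over the 32 elements gives
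$$N(f^n)=\begin{cases}4\cdot9^n,&n\text{ odd},\\ 4\,(9^n-9^{n/2}),&n\text{ even}.\end{cases}$$
Since $L$ has eigenvalue 1, the map $f$ is mixed.

Every essential element $x$ has $\varepsilon_3=-1$, so its matrix has eigenvalue $-1$. Every root of unity among its eigenvalues has order 2 or 4. So $x^e$ is essential exactly when $e$ is odd. It follows that $w_m(x)=1$ if $m\in\{1,2,4,\dots\}$, and $w_m(x)=0$ otherwise. Theorem B now gives the telescoping sum
$$NF_n(f)=\sum_{2^j\mid n}N(f^{n/2^j})=4\cdot9^n.$$
Thus $NF_f(z)=(1-9z)^{-4}$. Some hypothesis such as (i) or (ii) is therefore needed in Theorem E. We do not classify the mixed maps for which such cancellation occurs.

## References

- [Ba] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.
- [BHS] F. Beukers, M. Houben, A. Straub, *Gauss congruences for rational functions in several variables*, arXiv:1710.00423.
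- [BMW] J. Bell, R. Miles, T. Ward, *Towards a Pólya–Carlson dichotomy for algebraic dynamics*, Indag. Math. 25 (2014).
- [Ca] F. Carlson, *Über Potenzreihen mit ganzzahligen Koeffizienten*, Math. Z. 9 (1921).
- [DD] K. Dekimpe, G.-J. Dugardein, *A note on homotopy minimal periods for hyperbolic maps on infra-nilmanifolds*, arXiv:1408.5279.
- [Du] G.-J. Dugardein, *Nielsen periodic point theory on infra-nilmanifolds*, Bull. Belg. Math. Soc. Simon Stevin 24 (2017); arXiv:1508.04345.
- [DV] K. Dekimpe, I. Van den Bussche, *An averaging formula for Nielsen numbers on infra-solvmanifolds*, arXiv:2008.09432.
- [Fe] A. Fel'shtyn, *Dynamical zeta functions, Nielsen theory and Reidemeister torsion*, Mem. Amer. Math. Soc. 147 (2000).
- [FL] A. Fel'shtyn, J. B. Lee, *The Nielsen numbers of iterations of maps on infra-solvmanifolds of type (R) and periodic orbits*, arXiv:1403.7631.
- [HK] P. Heath, E. Keppelmann, *Fibre techniques in Nielsen periodic point theory on nil and solvmanifolds I, II*, Topology Appl. 76 (1997) and 106 (2000).
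- [Je] J. Jezierski, *Wecken's theorem for periodic points in dimension at least 3*, Topology Appl. 153 (2006).
- [Ji] B. Jiang, *Estimation of the number of periodic orbits*, Pacific J. Math. 172 (1996).
- [JKM] J. Jezierski, J. Kędra, W. Marzantowicz, *Homotopy minimal periods for NR-solvmanifolds maps*, Topology Appl. 144 (2004).
- [JL] B. Jiang, J. Llibre, *Minimal sets of periods for torus maps*, Discrete Contin. Dynam. Systems 4 (1998).
- [JM] J. Jezierski, W. Marzantowicz, *Homotopy Methods in Topological Fixed and Periodic Points Theory*, Springer, 2006.
- [KLL] S. W. Kim, J. B. Lee, K. B. Lee, *Averaging formula for Nielsen numbers*, Nagoya Math. J. 178 (2005).
- [KM] E. Keppelmann, C. McCord, *The Anosov theorem for exponential solvmanifolds*, Pacific J. Math. 170 (1995).
- [LZ] J. B. Lee, X. Zhao, *Density of the homotopy minimal periods of maps on infra-solvmanifolds*, arXiv:1404.5114.
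- [Mi] G. Minton, *Linear recurrence sequences satisfying congruence conditions*, Proc. Amer. Math. Soc. 142 (2014).
- [T] S. Tertooy, *Taming Reidemeister zeta functions on virtually polycyclic groups*, arXiv:2609.24935.
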